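\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{cite}
\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\FF}{\mathbb{F}}

\begin{document}
\title{Large subgraphs without short even cycles\\ are hard to find}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kortsarz, Langberg and Nutov asked how well the largest subgraph with no cycle of a given even length can be approximated.
The known algorithms lose a factor polynomial in the number $n$ of vertices,
while the problem was only known to be APX-hard.
We show that an almost polynomial loss is unavoidable.
For every $k\ge 2$ and $\varepsilon>0$, the largest subgraph with no cycle of length $2k$
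cannot be approximated within the factor $2^{(\log n)^{1-\varepsilon}}$ unless $\mathrm{NP}\subseteq\mathrm{BPP}$,
and the same holds for the largest subgraph of girth more than $2k$.
The factor grows to $n^{1/(\log\log n)^{O(1)}}$ under a slightly stronger assumption, and
to $n^{\Omega(1)}$ under the Sliding Scale Conjecture.
On the algorithmic side, we lower the approximation factor for $4$-cycles from $n^{1/3+\varepsilon}$ to $O(n^{1/4})$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Finding the largest subgraph of a given graph that avoids a fixed graph is the algorithmic form of Tur\'an's problem;
see~\cite{AloSS09,GisH26} for the complexity of solving it exactly or with an additive error.
The case of short cycles has received particular attention,
and Pevzner, Tang and Tesler~\cite{PevTT04} met it in connection with genome assembly.
For odd cycles, a random partition of the vertices into two sets keeps half of the edges on average,
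which gives a constant approximation factor.
Better constants follow from rounding fractional covers, as shown by Kortsarz, Langberg and Nutov~\cite{KorLN10},
who extended the work of Krivelevich~\cite{Kri95} on triangles.

Much less is understood about even cycles, which are the topic of this paper.
For a graph $G$, let $\ex_{2k}(G)$ be the maximum number of edges of a subgraph with no cycle of length $2k$, and
let $\ex_{\le 2k}(G)$ be the maximum number of edges of a subgraph with no cycle of length at most $2k$.
Kortsarz et al.~\cite{KorLN10} approximated $\ex_{2k}(G)$ in $n$-vertex graphs within the factor
$O\bigl(n^{\frac{1}{k}-\frac{1}{k(2k-1)}+\varepsilon}\bigr)$, which is $O(n^{1/3+\varepsilon})$ for $4$-cycles.
The strongest published lower bound that we know of is APX-hardness.
They left open the gap between the two bounds, even for $4$-cycles.

\begin{problem}[Kortsarz et al.~\cite{KorLN10}]
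\label{prob}
How well can $\ex_{2k}(G)$, and in particular $\ex_4(G)$, be approximated in polynomial time?
\end{problem}

Our main result shows that the answer is at the polynomial end of the gap.
In particular, it excludes constant and polylogarithmic factors.

\begin{theorem}
\label{thm:main}
Let $k\ge 2$. The following holds for approximating either of $\ex_{2k}(G)$ and $\ex_{\le 2k}(G)$
in $n$-vertex bipartite graphs $G$ by randomized polynomial-time algorithms.
\begin{enumerate}
\item[(i)] For every $\varepsilon>0$, the factor $2^{(\log n)^{1-\varepsilon}}$ cannot be achieved unless $\mathrm{NP}\subseteq\mathrm{BPP}$.
\item[(ii)] There exists $c>0$ such that the factor $n^{1/(\log\log n)^c}$ cannot be achieved
unless $\mathrm{NP}\subseteq\mathrm{BPTIME}\bigl(n^{(\log\log n)^{O(1)}}\bigr)$.
\item[(iii)] If the Sliding Scale Conjecture is true, then there exists $\gamma>0$ such that
the factor $n^\gamma$ cannot be achieved unless $\mathrm{NP}\subseteq\mathrm{BPP}$.
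\end{enumerate}
\end{theorem}

All three parts come from one reduction, stated as Theorem~\ref{thm:red} and proven in Section~\ref{sec:red};
the terms concerning constraint systems are explained in Section~\ref{sec:prelim}.
Section~\ref{sec:hard} combines the reduction with known PCP theorems.

\begin{theorem}
\label{thm:red}
For every $k\ge 2$, there is a randomized algorithm that,
given a constraint system $\Phi$ with $m$ constraints, arity $t$ and size $N$,
outputs in time $N^{O(t^3)}$ a bipartite graph $G$ and a positive integer $M$ such that
asymptotically almost surely
\begin{itemize}
\item $\ex_{\le 2k}(G)\ge mM/2$ if $\opt(\Phi)=m$, and
\item $\ex_{2k}(G)\le\bigl(k^t\opt(\Phi)+1\bigr)M$.
\end{itemize}
\end{theorem}

Our construction resembles one in the paper of Cooper, Grzesik, Kabela and Kr\'al'~\cite{CooGKK22} on covering directed triangles.
They obtain covers from a random partition of the vertices, and
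they bound covers from below in a random graph so sparse that almost all its triangles are those inserted on purpose.
In that graph, a cover has to make a choice at almost every vertex: it takes all incoming or all outgoing random arcs.
Our graph is likewise sparse enough for accidental short cycles to be negligible, and
the intended cycles force a choice at almost every vertex of one side.
This time, the choice is essentially an assignment of the variables of $\Phi$.
Random sparsification was also used by Guruswami and Lee~\cite{GurL17} to prove hardness of the corresponding vertex deletion problems.

The intended cycles of~\cite{CooGKK22} are created by adding arcs that close them.
This does not work for a maximization problem, since the added edges would dominate the objective.
The new ingredient of our proof is a family of subspaces that creates the cycles through correlations between the edges at a vertex.
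It is built from a higher-dimensional version of the two rulings of a hyperboloid,
in which lines of the same ruling are disjoint and lines of different rulings meet.

In Section~\ref{sec:alg}, we use random partitions to improve the upper bound for $4$-cycles.

\begin{theorem}
\label{thm:alg}
There is a randomized polynomial-time algorithm that, given an $n$-vertex graph $G$,
finds a bipartite subgraph with no $4$-cycle whose expected number of edges is $\Omega\bigl(\ex_4(G)/n^{1/4}\bigr)$.
\end{theorem}

Two parts of Problem~\ref{prob} remain open.
We do not determine the best exponent of $n$, and
our lower bound of the form $n^\gamma$ depends on the Sliding Scale Conjecture.

\section{Preliminaries}
\label{sec:prelim}

This section collects the definitions and the tools needed for the reduction.
We write $[k]$ for $\{1,\ldots,k\}$.
The integer $k\ge 2$ is fixed, and the constants hidden in the asymptotic notation may depend on it.

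A \emph{constraint system} $\Phi$ of \emph{arity} $t$ consists of variables taking values in a finite alphabet $\Sigma$ with $\lvert\Sigma\rvert\ge 2$, and
of $m$ constraints, each involving between one and $t$ variables.
A constraint is given by the list of the assignments of its variables that satisfy it.
We allow repeated constraints, and we assume that each variable occurs in some constraint.
The \emph{size} of $\Phi$ is $N=m\lvert\Sigma\rvert^t$; note that $t\le\log_2 N$.
The maximum number of constraints that can be satisfied simultaneously is denoted by $\opt(\Phi)$.
An event holds \emph{asymptotically almost surely} if its probability tends to one as $N$ tends to infinity, uniformly in $\Phi$.

As in the reduction of Feige et al.~\cite{FeiGLSS96}, we work with satisfying assignments of individual constraints.
A \emph{label} is a constraint together with one of its satisfying assignments, so there are at most $N$ labels.
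If $z$ is a variable of the constraint of a label $v$, we say that $v$ \emph{involves} $z$ and write $v(z)$ for its value.
Two labels are \emph{compatible} if they agree on each variable that they both involve.
A \emph{clash} is a $k$-tuple of labels that all involve some variable and give it $k$ different values.

We use the Chernoff bounds in the following form.
A binomial random variable with mean $\mu$ is at least $2\mu$ with probability at most $e^{-\mu/3}$, and
it is at most $\mu/2$ with probability at most $e^{-\mu/8}$.

We also need the box inequality, which goes back to Erd\H{o}s~\cite{Erd64}.
Let $Z$ be a subset of density $\rho$ in a product $\Omega_1\times\cdots\times\Omega_h$ of finite sets, and
choose $k$ elements of each factor uniformly and independently.
Then all $k^h$ tuples formed by the chosen elements belong to $Z$ with probability at least $\rho^{k^h}$.
This follows by applying Jensen's inequality once for each factor.

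Our last tool is the container theorem of Balogh, Morris and Samotij~\cite{BalMS15} and of Saxton and Thomason~\cite{SaxT15}.
The statement below is~\cite[Corollary 3.6]{SaxT15} with the codegree function bounded by maximum codegrees.

\begin{theorem}
\label{thm:cont}
For every $k\ge 2$, there exists $c>2$ with the following property.
Let $(V,E)$ be a $k$-uniform hypergraph with $E\neq\emptyset$ and let $\eta,\tau\in(0,1/c)$.
Suppose that for each $j\in\{2,\ldots,k\}$, every set of $j$ vertices is contained in at most
$\frac{\eta\tau^{j-1}\lvert E\rvert}{c\lvert V\rvert}$ edges.
Then there is a family of at most
\[\exp\bigl(c\,\tau\lvert V\rvert\ln(1/\tau)\ln(1/\eta)\bigr)\]
subsets of $V$ such that each of them spans at most $\eta\lvert E\rvert$ edges and
every independent set is contained in one of them.
\end{theorem}

\section{From constraints to cycles}
\label{sec:red}

In this section, we prove Theorem~\ref{thm:red}.
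Fix a constraint system $\Phi$ with $m$ constraints, arity $t$ and size $N$.
Let $C$ be a sufficiently large constant depending on $k$ only, and
let $q$ be a prime with $12tk^{2k}\le q\le 24tk^{2k}$. Set
\begin{align*}
g&=\lceil Cq\ln N\rceil, & d&=6k^kg, & s&=tdk^{k-1},\\
a&=ks+g, & r&=(k-1)a+2g, & M&=q^{r+a}.
\end{align*}
Observe that $M\ge q^g\ge N^C$ and $r\ge s$.
Moreover, $r+a=O(t^2\log N)$, and so $M=N^{O(t^3)}$.

Our first lemma represents labels by subspaces.
Compatible labels get almost disjoint subspaces, while the subspaces of a clash have a large common part.

\begin{lemma}
\label{lm:spaces}
There is a randomized algorithm that constructs, in time polynomial in $N$,
a vector space $W$ over $\FF_q$ of dimension $N(\log N)^{O(1)}$ and
an $r$-dimensional subspace $U_v$ of $W$ for each label $v$ such that the following holds asymptotically almost surely.
\begin{enumerate}
\item[(a)] If $u$ and $v$ are distinct compatible labels, then $\dim(U_u\cap U_v)\le g$.
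\item[(b)] If $(v_1,\ldots,v_k)$ is a clash, then $\dim(U_{v_1}\cap\cdots\cap U_{v_k})\ge 3g$.
\item[(c)] For any labels $v_1,\ldots,v_k$, there is a basis of $W$ such that each $U_{v_i}$ is spanned by a part of this basis,
at most $ks$ basis vectors lie in $U_{v_i}$ for two or more indices $i$, and at least $r+a$ basis vectors lie in no $U_{v_i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $b\in[d]$, choose a function $f_b$ from $\Sigma$ to $[k]$ and a function $h_b$ from the set of labels to $\FF_q$,
all uniformly and independently.
By the Chernoff bounds and the union bound, the following two statements hold asymptotically almost surely.
\begin{itemize}
\item For any two distinct labels $u$ and $v$, at most $2d/q$ indices $b$ satisfy $h_b(u)=h_b(v)$.
\item For any distinct $\sigma_1,\ldots,\sigma_k\in\Sigma$, at least $3g$ indices $b$ satisfy $f_b(\sigma_i)=i$ for all $i\in[k]$.
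\end{itemize}
Indeed, the expected numbers of such indices are $d/q$ and $6g$, both of which are at least $C\ln N$, and
there are at most $N^2+N^k$ events to consider.

For $\xi\in\FF_q$, let $w(\xi)=(1,\xi,\ldots,\xi^{k-1})\in\FF_q^k$.
Any at most $k$ distinct vectors of this form are linearly independent.
Let $T$ be the tensor product of $k$ copies of $\FF_q^k$, and
let $T(i,\xi)$ be the subspace of $T$ obtained by replacing the $i$-th factor with the line spanned by $w(\xi)$.
The dimension of $T(i,\xi)$ is $k^{k-1}$, and
\begin{equation}
T(i,\xi)\cap T(i,\xi')=\{0\}\quad\text{whenever }\xi\neq\xi'.
\label{eq:same}
\end{equation}
On the other hand, all $\xi_1,\ldots,\xi_k\in\FF_q$ satisfy
\begin{equation}
0\neq w(\xi_1)\otimes\cdots\otimes w(\xi_k)\in T(1,\xi_1)\cap\cdots\cap T(k,\xi_k).
\label{eq:diff}
\end{equation}

The space $W$ is the direct sum of a copy $T_{z,b}$ of $T$ for each variable $z$ and each $b\in[d]$,
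a space $W_v$ for each label $v$, and a space $W_0$ of dimension $r+a$.
The subspace $U_v$ is the direct sum of $W_v$ and of the subspaces
\[T\bigl(f_b(v(z)),h_b(v)\bigr)\subseteq T_{z,b}\]
over all $b\in[d]$ and all variables $z$ that $v$ involves.
The latter subspaces have total dimension at most $s$, and we choose the dimension of $W_v$ so that $\dim U_v=r$.
Since there are at most $tm$ variables and $t\le\log_2 N$, the dimension of $W$ is as claimed.

Intersections of the subspaces $U_v$ can be computed in each summand of $W$ separately.
Let $u$ and $v$ be distinct compatible labels.
By~\eqref{eq:same}, a summand contributes to $U_u\cap U_v$ only if it is $T_{z,b}$ for a variable $z$ involved in both labels and an index $b$ with $h_b(u)=h_b(v)$.
Hence,
\[\dim(U_u\cap U_v)\le t\cdot\frac{2d}{q}\cdot k^{k-1}=\frac{12tk^{2k-1}}{q}\,g\le g,\]
which is (a).
Next, let $(v_1,\ldots,v_k)$ be a clash on a variable $z$.
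At least $3g$ indices $b$ satisfy $f_b(v_i(z))=i$ for all $i\in[k]$.
For each of them, $T_{z,b}$ contains a non-zero vector common to all $U_{v_i}$ by~\eqref{eq:diff}.
This gives (b).

To obtain (c), extend for each $b\in[d]$ the set $\{w(h_b(v_1)),\ldots,w(h_b(v_k))\}$ to a basis of $\FF_q^k$, and
use the $k$-th tensor power of this basis in each $T_{z,b}$.
Use arbitrary bases in the remaining summands.
Each $U_{v_i}$ is spanned by a part of the resulting basis.
We only apply (c) to distinct labels, but repeated labels can be handled by listing each of them once, so assume that $v_1,\ldots,v_k$ are distinct.
Then a basis vector lying in two of the subspaces belongs to some $T_{z,b}$, and each $U_{v_i}$ contains at most $s$ such vectors.
Finally, the basis vectors of $W_0$ lie in none of the subspaces.
\end{proof}

From now on, we fix subspaces satisfying (a), (b) and, for distinct labels, (c).
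We define the graph $G$ as follows.
Let $\Omega$ be the space of linear functionals on $W$.
One side of $G$ is the set $[M]$, whose elements are called \emph{points}.
The other side consists of all pairs $(v,\varphi)$, where $v$ is a label and $\varphi$ is a linear functional on $U_v$.
For each point $p$, choose $x_p\in\Omega$ uniformly and independently, and
for each label $v$, join $p$ to the pair formed by $v$ and the restriction of $x_p$ to $U_v$.
We say that this edge has label $v$.

Thus, every point is incident with exactly one edge of each label.
The edges with label $v$ at points $p$ and $p'$ have a common end if and only if $x_p$ and $x_{p'}$ agree on $U_v$.
The graph can be constructed in time $N^{O(t^3)}$.

The next lemma says that compatible labels create few short cycles.

\begin{lemma}
\label{lm:few}
Let $L$ be a set of pairwise compatible labels.
Asymptotically almost surely, the edges with labels in $L$ form at most $M/2$ cycles of length at most $2k$.
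\end{lemma}

\begin{proof}
A cycle of length $2j$, where $2\le j\le k$, is determined by distinct points $p_1,\ldots,p_j$ and labels $v_1,\ldots,v_j\in L$ such that
$x_{p_i}$ and $x_{p_{i+1}}$ agree on $U_{v_i}$ for every $i$, with indices modulo $j$.
The two edges of the cycle at $p_2$ are distinct, and so $v_1\neq v_2$.

Fix such points and labels.
The agreement conditions are $jr$ homogeneous linear equations for $x_{p_1},\ldots,x_{p_j}$.
A linear dependence among them is a choice of vectors $u_i\in U_{v_i}$ such that
\[\sum_{i=1}^{j}\bigl(x_{p_i}(u_i)-x_{p_{i+1}}(u_i)\bigr)\]
vanishes identically, which happens if and only if $u_1=\cdots=u_j$.
So the dependences form a space of dimension $\dim(U_{v_1}\cap\cdots\cap U_{v_j})$, which is at most $g$ by (a).
Consequently, the equations hold with probability at most $q^{g-jr}$.

As $r+a=ka+2g$, the expected number of cycles is at most
\[\sum_{j=2}^{k}M^jN^jq^{g-jr}=\sum_{j=2}^{k}N^jq^{ja+g}\le kN^kq^{ka+g}=kN^kq^{-g}M=o(M).\]
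Markov's inequality finishes the proof.
\end{proof}

In contrast, a clash creates $2k$-cycles in every set of points that is not very small.
We use containers in the way that is standard for Tur\'an problems in random graphs; see, e.g., \cite{MorS16}.

\begin{lemma}
\label{lm:many}
Let $\varepsilon=N^{-k-1}$. The following holds asymptotically almost surely.
For every clash $(v_1,\ldots,v_k)$ and every set $P$ of at least $\varepsilon M$ points,
the edges incident with $P$ that have labels among $v_1,\ldots,v_k$ contain a cycle of length $2k$.
\end{lemma}

\begin{proof}
Fix a clash and write $U_i$ for $U_{v_i}$; indices are taken modulo $k$.
Let $S$ be the vector space of all tuples $(y_1,\ldots,y_k)\in\Omega^k$ such that $y_i$ and $y_{i+1}$ agree on $U_i$ for every $i$.
Call a tuple in $S$ \emph{proper} if its entries are distinct.
The labels of a clash are distinct, so points $p_1,\ldots,p_k$ for which $(x_{p_1},\ldots,x_{p_k})$ is a proper tuple yield a cycle of length $2k$ with labels $v_1,\ldots,v_k$.

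Take a basis of $W$ as in (c).
The \emph{type} of a basis vector is the set of those $i\in[k]$ for which it lies in $U_i$.
By listing the values of a functional on the basis and grouping them by type,
we identify $\Omega$ with a product of sets $\Omega_J$ indexed by $J\subseteq[k]$.
The \emph{$J$-classes} are the classes of the equivalence relation on $[k]$ generated by relating $i$ and $i+1$ for all $i\in J$.
A tuple belongs to $S$ if and only if, for every $J$, the $\Omega_J$-component of $y_i$ depends only on the $J$-class of $i$.
Set
\[\eta=\frac12\left(\frac{\varepsilon}{2}\right)^{k^{2^k}}\]
and note that $1/\eta=N^{O(1)}$, where the exponent does not depend on $C$.
We establish two properties of $S$.

The first property is that
\begin{equation}
\begin{gathered}
\text{every $Z\subseteq\Omega$ of density at least $\varepsilon/2$ contains}\\
\text{all entries of more than $\eta\lvert S\rvert$ proper tuples.}
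\end{gathered}
\label{eq:super}
\end{equation}
To sample a uniform element of $S$, we can choose $k$ independent uniform elements of each $\Omega_J$ and assign the $\ell$-th of them to the $\ell$-th $J$-class.
So the box inequality with $2^k$ factors gives $\lvert S\cap Z^k\rvert\ge 2\eta\lvert S\rvert$.
The $\emptyset$-classes are singletons and $\lvert\Omega_\emptyset\rvert\ge M$ by (c).
Hence, at most $k^2\lvert S\rvert/M<\eta\lvert S\rvert$ tuples in $S$ are not proper, and \eqref{eq:super} follows.

The second property concerns the projection $S_I$ of $S$ to the entries indexed by a set $I\subseteq[k]$ with $\lvert I\rvert=j\ge 2$.
We claim that
\begin{equation}
\lvert S_I\rvert\ge\frac{q^g\,\lvert\Omega\rvert^j}{M^{j-1}}.
\label{eq:proj}
\end{equation}
Equivalently, the codimension of $S_I$ in $\Omega^j$ is at most $(j-1)(r+a)-g$.
A basis vector of type $J$ contributes to this codimension $j$ minus the number of $J$-classes that meet $I$.
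We distinguish two cases.
\begin{itemize}
\item Suppose that $j=k$.
The contribution is $\lvert J\rvert$ if $J\neq[k]$, and it is $\lvert J\rvert-1$ if $J=[k]$.
By (b), the codimension is at most $kr-3g$, which equals $(k-1)(r+a)-g$.
\item Suppose that $j<k$.
Vectors of the empty type contribute nothing.
A vector of type $\{i\}$ contributes one if both $i$ and $i+1$ belong to $I$, and zero otherwise.
There are at most $j-1$ such indices $i$, and at most $r$ vectors for each of them.
By (c), at most $ks$ basis vectors remain, and each contributes at most $j-1$.
So the codimension is at most $(j-1)(r+ks)=(j-1)(r+a-g)$.
\end{itemize}
This proves \eqref{eq:proj}.

Consider the $k$-uniform hypergraph with the vertex set $V=\Omega\times[k]$ whose edge set $E$ consists of
the sets $\{(y_1,1),\ldots,(y_k,k)\}$ for all proper tuples.
We have $\lvert S\rvert/2\le\lvert E\rvert\le\lvert S\rvert$.
Let $\tau=q^{-g/k}M/\lvert\Omega\rvert$, and observe that $1/\lvert\Omega\rvert\le\tau\le q^{-g/k}$.
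If $j\ge 2$ vertices lie in a common edge, then their second coordinates form a $j$-element set $I$.
By \eqref{eq:proj}, the number of edges containing them is at most
\[\frac{\lvert S\rvert}{\lvert S_I\rvert}
\le\frac{\lvert S\rvert M^{j-1}}{q^g\lvert\Omega\rvert^j}
\le q^{-g/k}\tau^{j-1}\frac{\lvert S\rvert}{\lvert\Omega\rvert}
\le 2kq^{-g/k}\tau^{j-1}\frac{\lvert E\rvert}{\lvert V\rvert}.\]
Since $q^{g/k}\ge N^{C/k}$ and $C$ is large, Theorem~\ref{thm:cont} applies when $N$ is large.
As $\ln\lvert\Omega\rvert\le N^2$, the logarithm of the size of the resulting family is at most
\[ckq^{-g/k}MN^2\ln(1/\eta)\le\varepsilon M/12.\]

For each member $Y$ of the family, let $Z_Y$ be the set of all $y\in\Omega$ such that $\{y\}\times[k]\subseteq Y$.
The set $Y$ spans at most $\eta\lvert S\rvert$ edges, so the density of $Z_Y$ is less than $\varepsilon/2$ by \eqref{eq:super}.
The sets $Z_Y$ do not depend on the functionals $x_p$.
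By the Chernoff bound, the probability that at least $\varepsilon M$ points $p$ satisfy $x_p\in Z_Y$ is at most $e^{-\varepsilon M/6}$.
Therefore, the probability that this happens for some $Y$ and some clash is at most $N^ke^{-\varepsilon M/12}=o(1)$.

Suppose that it does not happen, and let $P$ be a set of points that yields no cycle of length $2k$ with labels $v_1,\ldots,v_k$.
Then $\{x_p:p\in P\}\times[k]$ is independent, and so it is contained in some $Y$.
Thus $x_p\in Z_Y$ for all $p\in P$, which implies that $\lvert P\rvert<\varepsilon M$.
\end{proof}

The two bounds of Theorem~\ref{thm:red} now follow quickly.

\begin{proof}[Proof of Theorem~\ref{thm:red}]
The algorithm outputs the graph $G$ and the number $M$ defined above.

Suppose that $\opt(\Phi)=m$.
Fix an assignment satisfying all constraints, and let $L$ be the set of the $m$ labels that agree with it.
Keep the edges with labels in $L$, and delete one point from each cycle of length at most $2k$ that they form.
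By Lemma~\ref{lm:few}, asymptotically almost surely at least $M/2$ points remain.
Each of them has degree $m$, and so $\ex_{\le 2k}(G)\ge mM/2$.

For the upper bound, assume the conclusion of Lemma~\ref{lm:many}, and let $F$ be a subgraph of $G$ with no cycle of length $2k$.
For a point $p$, let $L_p$ be the set of the labels of the edges of $F$ incident with $p$.
Each clash is contained in fewer than $N^{-k-1}M$ of the sets $L_p$, and there are at most $N^k$ clashes.
Hence, at most $M/N$ of the sets $L_p$ contain a clash, and the corresponding points are incident with at most $M$ edges in total.

Consider a point $p$ such that $L_p$ contains no clash.
The labels in $L_p$ give each variable at most $k-1$ different values.
Choose one of these values uniformly and independently for each variable, and choose an arbitrary value if there is none.
Each label in $L_p$ agrees with the resulting assignment with probability at least $(k-1)^{-t}$.
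Distinct labels that agree with one assignment belong to distinct constraints, all of which are satisfied.
It follows that $\lvert L_p\rvert\le(k-1)^t\opt(\Phi)$.
Summing over all points, we obtain that $F$ has at most $\bigl(k^t\opt(\Phi)+1\bigr)M$ edges.
\end{proof}

\section{Hardness of approximation}
\label{sec:hard}

Theorem~\ref{thm:red} is most efficient for constraint systems with small arity and small soundness error.
Such systems are provided by the next theorem.
Its first part is due to Dinur, Fischer, Kindler, Raz and Safra~\cite{DinFKRS11}, and
its second part is due to Dinur, Harsha and Kindler~\cite{DinHK15}.

\begin{theorem}
\label{thm:pcp}
For each of the two choices of $t$ and $\delta$ below,
an instance of SAT of length $\ell$ can be transformed in time $\ell^{O(t)}$ to a constraint system $\Phi$ of arity $t$
with $m=\ell^{O(1)}$ constraints and an alphabet of size $\ell^{O(1)}$ such that
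$\opt(\Phi)=m$ if the instance is satisfiable and $\opt(\Phi)\le\delta m$ otherwise.
\begin{enumerate}
\item[(i)] $t=O(1)$ and $\delta=2^{-(\log\ell)^\beta}$, where $\beta\in(0,1)$ is any fixed constant, on which the hidden constants may depend.
\item[(ii)] $t=(\log\log\ell)^{O(1)}$ and $\delta=\ell^{-\Omega(1)}$.
\end{enumerate}
\end{theorem}

The Sliding Scale Conjecture of Bellare, Goldwasser, Lund and Russell~\cite{BelGLR93} implies that
the same is possible with $t=O(1)$ and $\delta=\ell^{-\Omega(1)}$.
This is the only consequence of the conjecture that we use.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Transform an instance of SAT of length $\ell$ to a constraint system $\Phi$ as above.
By repeating all constraints equally many times, we can assume that $m\ge\ell$ and $\delta m\ge 1$.
The size of $\Phi$ is $\ell^{O(t)}$.
Theorem~\ref{thm:red} yields, in time $\ell^{O(t^4)}$, a bipartite graph $G$ whose number $n$ of vertices satisfies $\ell\le n\le\ell^{O(t^4)}$.

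Recall that $\ex_{\le 2k}(G)\le\ex_{2k}(G)$.
With probability $1-o(1)$, both parameters are at least $mM/2$ if the instance is satisfiable, and
both are at most $2k^t\delta mM$ otherwise.
So approximating either of them within a factor smaller than
\begin{equation}
\frac{1}{4k^t\delta}
\label{eq:gap}
\end{equation}
decides SAT with bounded error.

To prove (i), use Theorem~\ref{thm:pcp}(i) with $\beta>1-\varepsilon$.
The reduction runs in polynomial time, and \eqref{eq:gap} is $2^{\Omega((\log n)^\beta)}$.
To prove (ii), use Theorem~\ref{thm:pcp}(ii).
The reduction runs in time $\ell^{(\log\log\ell)^{O(1)}}$.
Since $k^t=\ell^{o(1)}$, the value of \eqref{eq:gap} is $\ell^{\Omega(1)}$,
which exceeds $n^{1/(\log\log n)^c}$ for a suitable constant $c$ and all large $\ell$.
Finally, under the Sliding Scale Conjecture, the reduction runs in polynomial time and \eqref{eq:gap} is $n^{\Omega(1)}$, which proves (iii).
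\end{proof}

\section{An algorithm for four-cycles}
\label{sec:alg}

It remains to prove Theorem~\ref{thm:alg}.
A random partition into two sets does not destroy $4$-cycles, so we index the parts by the points and lines of a plane instead.
The following lemma is known.
Its argument appears in the work of Foucaud, Krivelevich and Perarnau~\cite{FouKP15}, see also~\cite{PerR17}, and
we give the short proof because we need it in an algorithmic form.

\begin{lemma}
\label{lm:plane}
Given a graph with maximum degree at most $\Delta$, where $\Delta\ge 1$,
one can sample in polynomial time a bipartite subgraph with no $4$-cycle that contains each edge with probability at least $1/(12\sqrt{\Delta})$.
\end{lemma}

\begin{proof}
Let $q$ be a prime with $\sqrt{2\Delta}\le q\le 2\sqrt{2\Delta}$, and
let $Q$ be the incidence graph of the points and the non-vertical lines of $\FF_q^2$.
The graph $Q$ is bipartite and $q$-regular, has $2q^2$ vertices, and contains no $4$-cycle.
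Assign to each vertex $u$ of the given graph a vertex $\pi(u)$ of $Q$, uniformly and independently.
Keep an edge $uv$ if $\pi(u)\pi(v)$ is an edge of $Q$,
no neighbor of $u$ other than $v$ is assigned $\pi(v)$, and
no neighbor of $v$ other than $u$ is assigned $\pi(u)$.

The kept edges form a bipartite graph.
A kept $4$-cycle would be mapped by $\pi$ injectively to a $4$-cycle of $Q$, so there is none.
The first condition holds with probability $1/(2q)$.
Given $\pi(u)$ and $\pi(v)$, one of the other two conditions fails with probability at most $2\Delta/(2q^2)\le 1/2$.
Hence, the edge $uv$ is kept with probability at least $1/(4q)\ge 1/(12\sqrt{\Delta})$.
\end{proof}

The lemma loses much only when the degrees are large, and in that case every subgraph with no $4$-cycle misses most of the edges.

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
We can assume that $G$ has no isolated vertices, so a maximal spanning forest of $G$ has at least $n/2$ edges.
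Repeatedly delete a vertex of maximum degree until no edge is left.
For $0\le i\le\log_2 n$, let $B_i$ be the set of the vertices whose degree at the time of their deletion lies in $[2^i,2^{i+1})$, and
let $E_i$ be the set of the edges deleted with them.
The graph formed by $E_i$ has maximum degree less than $2^{i+1}$, each of its edges has an end in $B_i$, and $\lvert B_i\rvert\le 2^{-i}\lvert E_i\rvert$.

Let $y$ be the maximum of $2^{-i/2}\lvert E_i\rvert$ over all $i$.
The algorithm applies Lemma~\ref{lm:plane} to a set $E_i$ attaining this maximum, and
it returns the larger of the resulting subgraph and the spanning forest.
The expected number of edges of the output is $\Omega(n+y)$.

Let $F$ be the edge set of any subgraph with no $4$-cycle.
Fix $i$, and let $d(u)$ be the number of neighbors that a vertex $u$ has in $B_i$ in this subgraph.
Two vertices of $B_i$ have at most one common neighbor in it, and so
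$\sum_u d(u)(d(u)-1)\le\lvert B_i\rvert^2$.
The Cauchy--Schwarz inequality gives
\[\lvert F\cap E_i\rvert\le\sum_u d(u)\le n+\lvert B_i\rvert\sqrt{n}\le n+2^{-i/2}y\sqrt{n}.\]
We also have $\lvert F\cap E_i\rvert\le\lvert E_i\rvert\le 2^{i/2}y$.
Use the latter bound when $2^i\le\sqrt{n}$ and the former bound otherwise.
Summing the two geometric series, we get
\[\lvert F\rvert\le n(1+\log_2 n)+O\bigl(n^{1/4}y\bigr)=O\bigl(n^{1/4}(n+y)\bigr),\]
as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AloSS09}
N.~Alon, A.~Shapira and B.~Sudakov:
\emph{Additive approximation for edge-deletion problems},
Ann. of Math. \textbf{170} (2009), 371--411.

\bibitem{BalMS15}
J.~Balogh, R.~Morris and W.~Samotij:
\emph{Independent sets in hypergraphs},
J. Amer. Math. Soc. \textbf{28} (2015), 669--709.

\bibitem{BelGLR93}
M.~Bellare, S.~Goldwasser, C.~Lund and A.~Russell:
\emph{Efficient probabilistically checkable proofs and applications to approximation},
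Proc. STOC 1993, 294--304.

\bibitem{CooGKK22}
J.~W.~Cooper, A.~Grzesik, A.~Kabela and D.~Kr\'al':
\emph{Packing and covering directed triangles asymptotically},
European J. Combin. \textbf{101} (2022), 103462.

\bibitem{DinFKRS11}
I.~Dinur, E.~Fischer, G.~Kindler, R.~Raz and S.~Safra:
\emph{PCP characterizations of NP: toward a polynomially-small error-probability},
Comput. Complexity \textbf{20} (2011), 413--504.

\bibitem{DinHK15}
I.~Dinur, P.~Harsha and G.~Kindler:
\emph{Polynomially low error PCPs with polyloglog $n$ queries via modular composition},
Proc. STOC 2015, 267--276.

\bibitem{Erd64}
P.~Erd\H{o}s:
\emph{On extremal problems of graphs and generalized graphs},
Israel J. Math. \textbf{2} (1964), 183--190.

\bibitem{FeiGLSS96}
U.~Feige, S.~Goldwasser, L.~Lov\'asz, S.~Safra and M.~Szegedy:
\emph{Interactive proofs and the hardness of approximating cliques},
J. ACM \textbf{43} (1996), 268--292.

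\bibitem{FouKP15}
F.~Foucaud, M.~Krivelevich and G.~Perarnau:
\emph{Large subgraphs without short cycles},
SIAM J. Discrete Math. \textbf{29} (2015), 65--78.

\bibitem{GisH26}
L.~Gishboliner and E.~Honest:
\emph{NP-hardness of the $H$-free edge-deletion problem},
preprint arXiv:2609.09715 (2026).

\bibitem{GurL17}
V.~Guruswami and E.~Lee:
\emph{Inapproximability of $H$-transversal/packing},
SIAM J. Discrete Math. \textbf{31} (2017), 1552--1571.

\bibitem{KorLN10}
G.~Kortsarz, M.~Langberg and Z.~Nutov:
\emph{Approximating maximum subgraphs without short cycles},
SIAM J. Discrete Math. \textbf{24} (2010), 255--269.

\bibitem{Kri95}
M.~Krivelevich:
\emph{On a conjecture of Tuza about packing and covering of triangles},
Discrete Math. \textbf{142} (1995), 281--286.

\bibitem{MorS16}
R.~Morris and D.~Saxton:
\emph{The number of $C_{2\ell}$-free graphs},
Adv. Math. \textbf{298} (2016), 534--580.

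\bibitem{PerR17}
G.~Perarnau and B.~Reed:
\emph{Existence of spanning $\mathcal{F}$-free subgraphs with large minimum degree},
Combin. Probab. Comput. \textbf{26} (2017), 448--467.

\bibitem{PevTT04}
P.~A.~Pevzner, H.~Tang and G.~Tesler:
\emph{De novo repeat classification and fragment assembly},
Genome Res. \textbf{14} (2004), 1786--1796.

\bibitem{SaxT15}
D.~Saxton and A.~Thomason:
\emph{Hypergraph containers},
Invent. Math. \textbf{201} (2015), 925--992.

\end{thebibliography}

\end{document}
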